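# A short proof of the capacity theorem for matrix channels over finite chain rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feng, Nóbrega, Kschischang and Silva determined the asymptotic capacity of the channel $Y=AX+Z$ over a finite chain ring for long packets, and gave efficient codes attaining it. We give a short proof that uses no row canonical forms, no exact enumeration of submodules or matrices, and no auxiliary channels. The upper bound rests on one observation: requiring the output rows to lie in a given submodule confines the noise to a single coset. The codewords are graphs of homomorphisms, and decoding amounts to solving linear equations. The same proof removes the long-packet hypothesis and gives a strong converse.

## 1. The channel and the result

Let $R$ be a finite commutative chain ring with maximal ideal $(\pi)$ and residue field $\mathbb F_q$, where $\pi^s=0\ne\pi^{s-1}$. Logarithms are to base $q$.

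A *shape* is a sequence of integers $0\le\lambda_1\le\dots\le\lambda_s$, and we set $\lambda_0=0$. Write $|\lambda|=\sum_i\lambda_i$ and $\lambda\cdot\mu=\sum_i\lambda_i\mu_i$. Shapes are compared componentwise, and an integer also denotes the corresponding constant shape.

Let $R^\lambda$ be the direct sum of $\lambda_i-\lambda_{i-1}$ copies of the ideal $(\pi^{i-1})$, for $i=1,\dots,s$. We say that these copies, and their generators, have *level* $i$. By the structure theorem [5, Theorem 2.2], every finite $R$-module is isomorphic to $R^\lambda$ for exactly one $\lambda$, called its shape.

Fix a packet space $\Omega=R^\mu\subseteq R^m$, where $m=\mu_s$. Fix also integers $1\le n\le N$ and a shape $\tau$ with $\tau\le\mu$ and $\tau\le N$. We regard elements of $\Omega^n$ as matrices with $n$ rows, and write $\operatorname{row}X$ for the module generated by the rows of $X$. The channel is
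$$Y=AX+Z,\qquad X\in\Omega^n,$$
where $X,A,Z$ are independent and

- $A$ is uniform among the $N\times n$ matrices of rank $n$ modulo $\pi$;
- $Z$ is uniform on $\mathcal T=\{z\in\Omega^N:\operatorname{row}z\cong R^\tau\}$.

Its capacity is $C=\max I(X;Y)$, maximized over input distributions. When $\tau$ is a constant $t$, the noise is said to have *rank $t$*.

### Previous results

For fields and $N=n\le m/2$, Silva, Kschischang and Kötter [1] showed that $C$ is asymptotically $(n-t)(m-n)$, and introduced error trapping to attain this rate.

The main theorem of Feng, Nóbrega, Kschischang and Silva [2, Corollary 3 and Theorems 11–12] extends this to chain rings. For $\tau=t$ and $\mu_1\ge 2N$, put $r=\min\{n+t,N\}$. They prove
$$C\le (r-t)(|\mu|-sr)+\Delta+\log\binom{t+s}{s}-\log\prod_{j=0}^{t-1}(1-q^{j-N}),\tag{1}$$
where
$$\Delta=2s\log4+\log\binom{N+s}{s}.$$
They also give codes with polynomial-time decoding that asymptotically attain the leading term when the parameters grow linearly in $m$. For other $\mu$ and $\tau$ they give upper bounds, which we recover in Section 5.

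Their proof develops the existence and uniqueness of a row canonical form, describes its "principal" instances, and uses exact counts of submodules and matrices of each shape. It then treats the multiplicative and additive channels separately, and bounds the entropy of the noise given the input and output.

Blackburn and Claridge [3] removed the long-packet hypothesis for fields with $N=n$. They reduce to inputs that are uniform of a given rank, and then determine the typical dimensions of $\operatorname{row}Y$ and $\operatorname{row}X\cap\operatorname{row}Y$. Gorla and Ravagnani [4] showed that, in some cases, the decoder of [2] is a minimum-distance decoder.

### The result

Put
$$a_i=\min\Big\{n,\ N-\tau_i,\ \Big\lfloor\frac{\mu_i-\tau_i}{2}\Big\rfloor\Big\},\qquad F=\sum_{i=1}^s a_i(\mu_i-\tau_i-a_i).$$

**Theorem.**

**(a)** For every $\mu$ and $\tau$, we have $C\le F+\Delta$. Moreover, a code that sends one of $K$ equiprobable messages in one channel use is decoded correctly with probability at most $q^{F+\Delta}/K$.

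**(b)** Let $\tau=t$, and let $d$ be an integer with $0\le d\le N-t$. Put
$$v=\min\{t+d,\mu_1\},\qquad \kappa_i=\min\Big\{n,\ N-t-d,\ \Big\lfloor\frac{\mu_i-v}{2}\Big\rfloor\Big\},\qquad \delta=\sum_{j=1}^t q^{-d-j}.$$
There is an explicit code for one channel use with $q^L$ codewords, where
$$L=\sum_{i=1}^s\kappa_i(\mu_i-v-\kappa_i)\ \ge\ F-d|\mu|.$$
Its decoder uses $O(Nm\min\{N,m\})$ ring operations, never outputs a wrong message, and declares failure with probability at most $2\delta-\delta^2$.

**Corollary.** For $\tau=t$ and every $\mu$,
$$F-(3+\log N)|\mu|\ \le\ C\ \le\ F+\Delta.$$
If $R$ is fixed and $N=\Theta(m)\to\infty$, then $C=F+O(m\log m)$. Explicit codes with polynomial-time decoding attain rate $F-O(m\log m)$ with failure probability at most $2/N$.

**This contains the theorem of [2].** If $\tau=t$ and $\mu_1\ge2N$, then every $a_i$ equals $r-t$, so $F=(r-t)(|\mu|-sr)$. Thus (a) is (1) without its last two terms, both of which are nonnegative. The corollary gives the asymptotic capacity and its achievability.

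For $1\le t\le v\le N$, taking $d=v-t$ in (b) gives rate $k(|\mu|-s(v+k))$ with $k=\min\{n,N-v\}$, and failure probability less than $2t/q^{1+v-t}$. These are the finite-length guarantees of [2], whose failure analysis uses $v$ zero rows and so also needs $k\le N-v$.

**What is new.** The main contribution is the proof, particularly the converse in Section 3. It also yields three results beyond [2]:

- the asymptotic capacity for rank-$t$ noise and every packet space, extending the formula of [3] to chain rings and to $N>n$;
- a smaller closed-form upper bound for general $\tau$;
- the strong converse in (a).

As in [2], we do not claim a matching code for nonconstant $\tau$.

## 2. Two facts about modules

We use the following immediate consequences of the nilpotence of $\pi$.

- Elements generate a module $M$ if and only if they span $M/\pi M$.
- A square matrix that is invertible modulo $\pi$ is invertible. Hence a matrix of full column (row) rank modulo $\pi$ has a left (right) inverse.
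- A homomorphism on $M$ is injective if and only if it is injective on $M[\pi]=\{u\in M:\pi u=0\}$.

Let $M=R^\lambda$, and list its generators $e_1,\dots,e_{\lambda_s}$ by increasing level. The vectors $\pi^{s-i}e_j$, with $i$ the level of $e_j$, form an $\mathbb F_q$-basis of $M[\pi]$. The first $\lambda_i$ of them span
$$S_i(M):=\pi^{s-i}M\cap M[\pi].$$
So $\lambda_i=\dim S_i(M)$. Also, $\lambda_i$ is the least number of generators of $\pi^{s-i}M$. These two descriptions show that shape cannot increase on passing to a submodule or a quotient.

Both lemmas below are standard. The first is a crude form of counts that go back to Birkhoff and Delsarte [6, 7]. Write $\operatorname{Inj}$ for the set of injective homomorphisms.

**Lemma 1.** For any shapes $\lambda$ and $\nu$, we have $|\operatorname{Hom}(R^\lambda,R^\nu)|=q^{\lambda\cdot\nu}$. If $\lambda\le\nu$, then $|\operatorname{Inj}(R^\lambda,R^\nu)|\ge4^{-s}q^{\lambda\cdot\nu}$.

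*Proof.* A summand of level $i$ is isomorphic to $R/(\pi^{s-i+1})$. So there are $q^{s+1-\max\{i,j\}}$ maps from a summand of level $i$ to one of level $j$. The exponent counts the integers $l$ with $i,j\le l\le s$. Summing it over pairs of summands gives $\sum_l\lambda_l\nu_l$.

Now choose a homomorphism $f$ uniformly. The images $f(e_j)$ are independent. If $e_j$ has level $i$, then $f(e_j)$ is uniform among the elements killed by $\pi^{s-i+1}$, so $u_j=\pi^{s-i}f(e_j)$ is uniform in $S_i(R^\nu)$. The map $f$ is injective exactly when the $u_j$ are linearly independent.

Given its predecessors, $u_j$ lies in their span with probability at most $q^{j-1-\nu_i}$. Since $j\le\lambda_i\le\nu_i$, these exponents are distinct negative integers within each level. Hence $f$ is injective with probability at least $\prod_{h\ge1}(1-2^{-h})^s>4^{-s}$. ∎

**Lemma 2.** If $y,y'\in\Omega^N$ have the same row module $V$, then $y'=Py$ for some $P\in\operatorname{GL}_N(R)$.

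*Proof.* Fix $b_1,\dots,b_h\in V$ forming a basis modulo $\pi V$. Some $h$ rows of $y$ also form such a basis, so they generate $V$. Move them to the top and use them to clear the other rows. The matrix expressing these $h$ rows in terms of the $b_j$ is invertible modulo $\pi$, hence invertible. Thus an invertible matrix takes $y$ to the matrix with rows $b_1,\dots,b_h,0,\dots,0$. The same holds for $y'$. ∎

## 3. The upper bound: proof of (a)

**Step 1: reduce to a sum over submodules.** Let $p(y\mid x)$ be the transition probability, and put
$$W=\sum_y\max_x p(y\mid x).$$
The quantity $\log W$ is Sibson's information of order infinity [8], and the next two bounds are standard. By Jensen's inequality,
$$I(X;Y)=\mathbb E\log\frac{p(Y\mid X)}{p(Y)}\le\log\mathbb E\,\frac{\max_xp(Y\mid x)}{p(Y)}\le\log W.$$
If a decoder for $K$ equiprobable messages assigns to $y$ a message with codeword $x_y$, its success probability is $K^{-1}\sum_yp(y\mid x_y)\le W/K$. So it suffices to prove $W\le q^{F+\Delta}$.

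For invertible $P$, the pair $(PA,PZ)$ has the same distribution as $(A,Z)$. By Lemma 2, $p(y\mid x)$ therefore depends on $y$ only through $\operatorname{row}y$. Hence
$$W=\sum_{V}\max_x\Pr(\operatorname{row}Y=V\mid X=x).\tag{2}$$
The module $\operatorname{row}Y$ is generated by $N$ elements and lies in $\operatorname{row}X+\operatorname{row}Z$, which is a quotient of $R^n\oplus R^\tau$. So the only $V\subseteq\Omega$ that contribute have a shape $\lambda$ satisfying
$$\lambda_i\le\min\{N,\ n+\tau_i,\ \mu_i\}\quad\text{for all }i.\tag{3}$$

**Step 2: bound each term by counting a coset.** Let $T=R^\tau$. Choose a generating $N$-tuple $(\beta_1,\dots,\beta_N)$ of $T$ and an injection $\iota:T\to\Omega$, uniformly and independently. Every element of $\mathcal T$ has rows $\iota(\beta_j)$ for exactly $|\operatorname{Aut}T|$ pairs $(\beta,\iota)$. So we may take $Z$ to have these rows.

Fix $x$, $A$ and $\beta$. Suppose that both $\iota$ and $\iota'$ put all rows of $Y$ in $V$. Subtracting gives $(\iota-\iota')(\beta_j)\in V$ for every $j$, so $\iota-\iota'\in\operatorname{Hom}(T,V)$. All such $\iota$ therefore lie in one coset of $\operatorname{Hom}(T,V)$. If $V$ has shape $\lambda$, Lemma 1 gives, for every input $x$,
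$$\Pr(\operatorname{row}Y\subseteq V\mid X=x)\le\frac{|\operatorname{Hom}(T,V)|}{|\operatorname{Inj}(T,\Omega)|}\le4^s\,q^{-\tau\cdot(\mu-\lambda)}.\tag{4}$$

**Step 3: sum.** By Lemma 1, the number of submodules of $\Omega$ of shape $\lambda$ is
$$\frac{|\operatorname{Inj}(R^\lambda,\Omega)|}{|\operatorname{Inj}(R^\lambda,R^\lambda)|}\le4^s\,q^{\lambda\cdot(\mu-\lambda)}.$$
Together with (2) and (4), this gives
$$W\le4^{2s}\sum_{\lambda\text{ satisfying }(3)}q^{(\lambda-\tau)\cdot(\mu-\lambda)}.$$
The sum has at most $\binom{N+s}{s}$ terms. The $i$th summand of each exponent is $a(\mu_i-\tau_i-a)$, where $a=\lambda_i-\tau_i\le\min\{n,N-\tau_i\}$. Among such integers $a$, this quadratic is largest at $a=a_i$. So each exponent is at most $F$, and $W\le q^{F+\Delta}$. ∎

## 4. The code: proof of (b)

The zero block below is the error trap of [1]. For long packets the codewords are those of [2], up to the order of their rows.

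When $\tau=t$, the description of the noise in Step 2 reads $Z=BE$. Here $B\in R^{N\times t}$ and $E\in\Omega^t$ are independent, and each is uniform subject to having rank $t$ modulo $\pi$.

**Encoding.** Put
$$\nu_i=\mu_i-v-\kappa_i=\max\Big\{\mu_i-v-\min\{n,N-t-d\},\ \Big\lceil\frac{\mu_i-v}{2}\Big\rceil\Big\}.$$
Both $\kappa$ and $\nu$ are nonnegative and nondecreasing, and $\mu=v+\kappa+\nu$. So we can group the coordinates of $\Omega$ as
$$\Omega=R^v\oplus R^\kappa\oplus R^\nu.$$
Let $e_1,\dots,e_k$ be the generators of $R^\kappa$, where $k=\kappa_s\le n$.

A message is a homomorphism $f:R^\kappa\to R^\nu$. It is specified by choosing each coordinate of each $f(e_j)$ freely from a fixed ideal. Its codeword $X_f$ has the rows
$$(0,\ e_j,\ f(e_j)),\qquad j=1,\dots,k,$$
followed by $n-k$ zero rows. Every linear combination of these rows has the form $(0,u,f(u))$.

By Lemma 1 there are $q^{\kappa\cdot\nu}=q^L$ messages. We have $a_i-d\le\kappa_i\le a_i$ and $\nu_i\ge\mu_i-t-a_i-d$. Therefore
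$$\kappa_i\nu_i\ge a_i(\mu_i-t-a_i)-d(\mu_i-t),$$
and summing gives $L\ge F-d|\mu|$.

**Decoding.**

1. Check that the first $v$ columns of $Y$ have rank $t$ modulo $\pi$.
2. For each $j\le k$, solve for a row vector $g_j\in R^N$ such that the first two blocks of $g_jY$ are $(0,e_j)$. Output the third block as $f(e_j)$.

Declare failure if the check fails or some system has no solution.

**The output is never wrong.** Let $E_0$ consist of the first $v$ columns of $E$. The first $v$ columns of $Y$ are $BE_0$. Since $B$ has full column rank modulo $\pi$, the check passes exactly when
$$E_0\text{ has rank }t\text{ modulo }\pi.\tag{5}$$
In that case $E_0$ has a right inverse, so $g_jBE_0=0$ forces $g_jB=0$. Thus $g_jY=g_jAX_f$ is a linear combination of the rows of $X_f$, and its third block is $f(e_j)$.

**Failure is rare.** Let $A_0$ consist of the first $k$ columns of $A$, and suppose that
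$$[A_0\ \ B]\text{ has rank }k+t\text{ modulo }\pi.\tag{6}$$
Then this matrix has a left inverse, whose $j$th row is a valid $g_j$. So (5) and (6) together guarantee success.

Fix $A$, and first let $B$ be uniform among all $N\times t$ matrices. Modulo $\pi$, its $j$th column lies in the span of $A_0$ and the earlier columns with probability at most $q^{k+j-1-N}\le q^{j-1-t-d}$. These bounds sum to $\delta$. Since (6) implies that $B$ has rank $t$ modulo $\pi$, conditioning on that event can only increase the probability of (6). So (6) has probability at least $1-\delta$.

If $v=t+d$, the same argument applied to the rows of $E_0$ shows that (5) has probability at least $1-\delta$. If $v=\mu_1$, then (5) always holds, because the other columns of $E$ vanish modulo $\pi$. The two events are independent and $\delta<1$, so the decoder succeeds with probability at least $(1-\delta)^2$.

**Cost.** We count division and divisibility tests as ring operations. The $k$ systems share one $N\times w$ coefficient matrix, where $w=v+k\le\min\{N,m\}$. In any matrix over a chain ring, some entry divides all the others. Using such entries as pivots, Gaussian elimination diagonalizes the matrix with $O(Nw)$ elementary row and column operations, at total cost $O(Nw^2)$.

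Each system is then solved by replaying these operations, at cost $O(Nw)$. The rank check costs $O(Nw^2)$, and the products $g_jY$ cost $O(kNm)$. The total is $O(Nm\min\{N,m\})$. ∎

**Proof of the corollary.** The upper bound is (a). For the lower bound, let $d=\lceil\log N\rceil$. If $d>N-t$, then $F\le d|\mu|$ and a code with one word suffices.

Otherwise use (b), whose failure probability is at most $2\delta\le2q^{-d}\le2/N$. Let $X$ be a uniformly chosen codeword. Unless the decoder declares failure, $Y$ determines $X$. Since $L\le N|\mu|$, we get $H(X\mid Y)\le 2L/N\le2|\mu|$. Hence
$$C\ge L-2|\mu|\ge F-(3+\log N)|\mu|.$$
The asymptotic statements follow from $|\mu|\le sm$ and $\Delta=O(\log N)$. ∎

## 5. The other forms of the theorem

The proof of the main theorem is complete. We now recover the remaining forms in which [2] states it.

**The closed-form bound for general $\tau$.** Put $r=\min\{N,n+\tau_s\}$ and $\xi_i=\min\{N,n+\tau_i,\lfloor\mu_i/2\rfloor\}$. Corollary 3 of [2] bounds $C$ by
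$$G=\sum_i\big(\xi_i(\mu_i-\xi_i)+\tau_i(r-\mu_i)\big)$$
plus the error terms of (1), with $\tau_s$ in place of $t$. Setting $l=a_i+\tau_i\le\min\{N,n+\tau_i\}$, we have
$$a_i(\mu_i-\tau_i-a_i)=l(\mu_i-l)+\tau_i(l-\mu_i)\le\xi_i(\mu_i-\xi_i)+\tau_i(r-\mu_i).$$
So $F\le G$, and (a) implies that bound. The improvement can be of leading order. For $n=N=m$, $\mu=m$ and $\tau=t$, we have $F=s\lfloor(m-t)^2/4\rfloor$, whereas $G=s\lfloor m^2/4\rfloor$.

**The bound in terms of cardinalities.** Let $J$ be the number of submodules of $\Omega$ whose shape satisfies (3). Let $D$ be the number of $N\times r$ matrices over $R$ whose row module has shape at most $\tau$. Theorem 10 of [2] states that
$$C\le\log\big(JD/|\mathcal T|\big).$$
This follows from (2) and the coordinate projection used in [1, 2].

Indeed, if $V$ satisfies (3), then $V[\pi]$ is a subspace of $(\pi^{s-1}R)^m\cong\mathbb F_q^m$ of dimension at most $r$. It therefore projects injectively onto some set of at most $r$ coordinates. Padding with zeros gives a homomorphism $\varphi:\Omega\to R^r$ that is injective on $V$.

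For fixed $x$ and $A$, the noise matrices $Z$ giving $\operatorname{row}Y=V$ lie in one coset of $V^N$. Each is therefore determined by the matrix $\varphi(Z)$ obtained by applying $\varphi$ to its rows. The row module of $\varphi(Z)$ is a quotient of $R^\tau$, so $\varphi(Z)$ takes at most $D$ values. Each of the $J$ terms of (2) is thus at most $D/|\mathcal T|$, as required.

**Products of chain rings.** The packet spaces in [2] may also be modules over a finite product of chain rings, with "full rank" and "rank $t$" defined factor by factor. The sets from which $A$ and $Z$ are drawn are then Cartesian products. The channel is therefore a product of independent channels of the kind treated here. Their capacities, measured in a common unit, add, and the codes of Section 4 are used in parallel.
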